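\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{On the superheaviness of an exotic torus in $\CC P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's theorem that the monotone fiber of a semi-toric system on $\CC P^2$ is superheavy, and hence that $\RR P^2$ is not a stem. The proof uses no Lagrangian Floer theory and counts no holomorphic disks. Its main step is one application of the triangle inequality for Hamiltonian spectral invariants to the class of a conic.
\end{abstract}

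\subjclass[2020]{53D12, 53D40}
\maketitle

\section{Introduction}

The purpose of this paper is to locate the rigid fiber of a semi-toric system on $\CC P^2$ by elementary means. The system was studied by Wu \cite{Wu}. When lines have area $2$, it is a map $\Phi$ from $\CC P^2$ onto the triangle
\[
P=\{(u_1,u_2)\in\RR^2: u_1,u_2\geq0,\ u_1+4u_2\leq4\}.
\]
The vertex $(0,1)$ is the image of $\RR P^2$, and the opposite edge is the image of a conic $Q$. Away from $\RR P^2$, the map $\Phi$ is the moment map of a torus action.

Wu proved that the fiber over $(\frac23,\frac23)$ is superheavy. He counted its holomorphic disks of Maslov index $2$ by neck-stretching and gluing, found a critical point of the resulting potential, and applied the work of Fukaya, Oh, Ohta and Ono \cite{FOOO} relating Lagrangian Floer cohomology to quasi-states. Oakley and Usher \cite{OU} then identified this fiber with the Chekanov torus, whose disks are counted in \cite{Au,CS}. This gives a second proof, again through Lagrangian Floer theory; see also \cite{LZ,KS}. More recently, Jo and Kang \cite{JK} obtained rigidity results for circle bundles around a divisor, including the hypersurfaces $\{u_2=\mathrm{const}\}$. They compute relative symplectic cohomology by classifying Floer cylinders.

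We prove Wu's theorem without any of these computations. Let $\zeta$ be the Entov--Polterovich quasi-state of $\CC P^2$ with complex coefficients.

\begin{theorem}\label{thm:main}
The fiber $L=\Phi^{-1}(\frac23,\frac23)$ is a smooth monotone Lagrangian torus, and it is $\zeta$-superheavy. In particular, $L$ is stably non-displaceable.
\end{theorem}

The quasi-state pushes forward to a probability measure on $P$. Displacing fibers confines this measure to the segment $u_1+2u_2=2$, $u_2\geq\frac23$. The fibers inside this segment are conjectured to be non-displaceable \cite[Conjecture 1.1]{TV}, but we do not need to study them individually. It suffices to show that the \emph{mean} of $u_2$ is at most $\frac23$. This follows from the quantum relation for the class of $Q$, because $u_2$ vanishes on $Q$ and its flow has no nonconstant orbit of period less than $1$.

As in \cite{Wu}, one obtains the answer to a question of Entov and Polterovich.

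\begin{cor}\label{cor:stem}
The Lagrangian $\RR P^2$ is not a stem in $\CC P^2$.
\end{cor}

\begin{remark}
The closest argument we know is the one outlined by Eliashberg and Polterovich \cite{ElP} for $S^2\times S^2$. From it we take the push-forward measure and the displacement of fibers by reduction. They exclude the remaining fibers by a spectral sequence computed with symplectic field theory. Our contribution is to replace such a computation by the mean value estimate of Proposition \ref{prop:mean}. Its two tools are familiar: deforming a Hamiltonian with no short orbits to a small one (compare \cite{Us}), and combining spectral invariants with the quantum relation of $\CC P^n$ (compare \cite{EP03,GG}). The displaceability in Lemma \ref{lem:displace} is known \cite[Proposition 3.4]{TV}, and the reduced picture behind it goes back to \cite{CS}. We include a proof.
\end{remark}

\section{Preliminaries}

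This section lists the general facts that we quote. Throughout, $M=\CC P^2$ carries the Fubini--Study form $\omega$ for which a line has area $2$. Hamiltonians are time-independent unless stated otherwise.

\subsection{Spectral invariants}

Let $\Lambda$ be the field of complex Laurent series in $t^{-1}$, with $\deg t=6$. The quantum homology $QH_*(M)=H_*(M;\CC)\otimes\Lambda$ has unit $[M]$, and the class $h$ of a line satisfies
\begin{equation}\label{eq:quantum}
h*h*h=t^{-1}[M].
\end{equation}
A $1$-periodic orbit $\gamma$ of $H$ with a capping disk $u$ has action $\int_0^1H(\gamma)-\int u^*\omega$. For $0\neq\alpha\in QH_*(M)$ and nondegenerate $H$, the \emph{spectral invariant} $c(\alpha,H)$ is the infimum of the action levels of Floer cycles representing $\alpha$. It extends by continuity to all $H$. We use the following standard properties; see \cite{Oh}, \cite{EP03} and \cite[Chapter 12]{MS}.

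\begin{enumerate}
\item[(S1)] (Continuity) $\min(H-K)\leq c(\alpha,H)-c(\alpha,K)\leq\max(H-K)$.
\item[(S2)] (Normalization) $c(h,0)=0$, and $c(\lambda t^k\alpha,H)=c(\alpha,H)+2k$ for $\lambda\in\CC^*$ and $k\in\ZZ$.
\item[(S3)] (Spectrality) For every smooth $H$, degenerate or not, $c(\alpha,H)$ is the action of a capped $1$-periodic orbit of $H$.
\item[(S4)] (Triangle inequality) $c(\alpha*\beta,H+K)\leq c(\alpha,H)+c(\beta,K)$ whenever $\{H,K\}=0$.
\end{enumerate}
We also use Floer's description of the complex of a small function \cite{Fl,HS}.
\begin{enumerate}
\item[(S5)] Let $f$ be a Morse function. For all small $s>0$ and a suitable almost complex structure, the Floer complex of $sf$ is the Morse complex of $sf$ tensored with $\Lambda$. A critical point $p$ with its constant capping has action $sf(p)$ and degree equal to its Morse index.
\end{enumerate}

\begin{lemma}\label{lem:morse}
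Let $Q\subset M$ be a smooth conic and $f$ a Morse function on $M$. Then $c(h,sf)\leq s\max_Qf$ for all small $s>0$.
\end{lemma}

\begin{proof}
The class $[Q]=2h$ is nonzero in $H_2(M;\CC)$. It is represented by a Morse cycle whose critical points all satisfy $f\leq\max_Qf$. By (S5), this is a homologically nontrivial Floer cycle of degree $2$ and action at most $s\max_Qf$. Since $QH_2(M)=\CC h$, it represents a nonzero multiple of $h$.
\end{proof}

\subsection{Symplectic quasi-states}

Entov and Polterovich \cite{EP03,EP06} proved that
\[
\zeta(H)=\lim_{k\to\infty}\frac{c([M],kH)}{k}
\]
is a \emph{symplectic quasi-state} on $M$. This means that $\zeta(1)=1$, and that $\zeta$ is monotone, linear on Poisson-commutative subspaces, zero on functions with displaceable support, and invariant under $\mathrm{Symp}_0(M)$. By (S1), $\zeta$ is Lipschitz in the uniform norm, so it extends to continuous functions.

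A closed set $S$ is \emph{superheavy} if $\zeta(F)\leq\max_SF$ for all $F\in C^\infty(M)$. Superheavy sets are stably non-displaceable \cite[\S1]{EP09}.

Let $\Psi:M\to\RR^n$ be a smooth map with Poisson-commuting components. A nonempty fiber of such a map is a \emph{stem} if all the other fibers are displaceable. The functional $g\mapsto\zeta(g\circ\Psi)$ is positive and linear on smooth functions $g$. Hence there is a probability measure $\sigma$ on $\Psi(M)$ with
\[
\zeta(g\circ\Psi)=\int g\,d\sigma\qquad\text{for all continuous }g.
\]
The next lemma is standard; compare \cite{EP06,ElP}.

\begin{lemma}\label{lem:measure}
If $\Psi^{-1}(v)$ is displaceable, then $v\notin\operatorname{supp}\sigma$. If $\operatorname{supp}\sigma=\{v\}$, then $\Psi^{-1}(v)$ is superheavy. In particular, stems are superheavy.
\end{lemma}

\begin{proof}
If $\Psi^{-1}(v)$ is displaceable, then by compactness so is $\Psi^{-1}(U)$ for some neighborhood $U$ of $v$. Thus $\int g\,d\sigma=0$ for every smooth $g$ supported in $U$.

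Now suppose that $\operatorname{supp}\sigma=\{v\}$. Let $F\in C^\infty(M)$ and $b>\max_{\Psi^{-1}(v)}F$. By compactness, $F\leq b+C|\Psi-v|^2$ for some $C>0$. Therefore $\zeta(F)\leq b$.
\end{proof}

\section{The semi-toric system of $\CC P^2$}

\subsection{Description of the system}

Write points of $M$ as $[z]$, where $z=x+iy$ is a unit vector and $x,y\in\RR^3$. The pull-back of $\omega$ to the unit sphere is $\frac2\pi\sum dx_j\wedge dy_j$. Define
\[
\mu=(\mu_1,\mu_2,\mu_3):M\to\RR^3,\quad \mu[z]=2\,x\times y,\qquad r=|\mu|.
\]
The map $\mu$ is $SO(3)$-equivariant. For a unit vector $e\in\RR^3$, the time-$s$ flow of $e\cdot\mu$ is the rotation about $e$ through the angle $\pi s$ (up to a sign convention, which plays no role). Expanding gives $r^2=1-|z\cdot z|^2$, where $z\cdot z=\sum z_j^2$. So $r^2$ is smooth, and
\[
\{r=0\}=\RR P^2,\qquad \{r=1\}=Q:=\{z\cdot z=0\}.
\]
The semi-toric system is
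\[
\Phi=(2r+2\mu_3,\ 1-r):M\to P.
\]

In \cite{Wu} the system is presented on the symplectic cut of a disk bundle in $T^*\RR P^2$. Its integrals there are the length of a covector and the angular momentum about an axis, that is, the norm and one component of the $SO(3)$ moment map. The equivariant identification of the open disk bundle with $M\setminus Q$ (see \cite[\S3]{OU}) turns that description into ours.

For $0<a\leq1$, put $L_a=\{\mu_3=0,\ r=a\}$. Then $L=L_{1/3}$. This is the torus called $L^P_{0,1}$ in \cite[Theorem 1.2]{OU}.

\begin{lemma}\label{lem:period}
On $\{0<r<1\}$, every orbit of the Hamiltonian flow of $r$ has minimal period $1$.
\end{lemma}

\begin{proof}
At $[z]$ we have $dr=e\cdot d\mu$ with $e=\mu[z]/r$, and rotations about $e$ do not change $\mu[z]$. So the time-$s$ flow sends $[z]$ to $[Rz]$, where $R$ is the rotation about $e$ through $\pi s$. The vectors $x,y$ span the plane $e^\perp$, so $Rz=-z$ when $s=1$. Conversely, if $Rz=\lambda z$, then $\lambda=\pm1$ because $Rz\cdot Rz=z\cdot z\neq0$. Hence $R=\pm1$ on $e^\perp$, and $s\in\ZZ$.
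\end{proof}

\subsection{Reduction and the monotone fiber}

Let $S^1$ be the group of rotations about the third axis; its action is generated by $2\mu_3$. Consider the line $\ell=\{z_2=0\}$, on which $\mu=(0,\mu_2,0)$ and $\mu_2=2\operatorname{Im}(z_1\bar z_3)$. The Hopf coordinates
\[
\bigl(2\operatorname{Re}(z_1\bar z_3),\ \mu_2,\ 2|z_3|^2-1\bigr)
\]
identify $\ell$ with the unit sphere in $\RR^3$, with its area form scaled to have total area $2$. The cap on which one of these coordinates is at least $a$ has area $1-a$. Set
\[
D=\ell\cap\{\mu_2>0\},\qquad D_a=\ell\cap\{\mu_2\geq a\},\qquad Z=\{\mu_3=0\}\setminus\RR P^2 .
\]
At a point of $Z$, exactly one element of $S^1$ turns $\mu$ into a positive multiple of $(0,1,0)$. Since $x$ and $y$ are orthogonal to $\mu$, this element moves the point into $D$. So the action map $S^1\times D\to Z$ is a diffeomorphism, and $(D,\omega)$ is the symplectic reduction of $Z$. For $0<a<1$, it follows that $L_a=S^1\cdot\partial D_a$ is a smooth Lagrangian torus.

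Let $\tau=\operatorname{diag}(-1,1,-1)\in SO(3)$. It preserves $r$, changes the sign of $\mu_3$, and conjugates each element of $S^1$ to its inverse.

\begin{lemma}\label{lem:monotone}
The torus $L$ is monotone.
\end{lemma}

\begin{proof}
The homomorphism $\eta=\mathrm{Maslov}-3\omega$ on $H_2(M,L)$ vanishes on the class of a line, so it descends to $H_1(L)$. This group is generated by an $S^1$-orbit and $\partial D_{1/3}$. The symplectomorphism $\tau$ preserves $L$ and reverses the class of the orbit, so $\eta$ vanishes on that class.

The vector field $X$ generating the $S^1$-action is nowhere zero on $D_{1/3}$. It is $\omega$-orthogonal to $\ell$, since $\mu_3|_\ell=0$, and so it trivializes the symplectic normal bundle of the disk. Along the boundary, $TL=T\partial D_{1/3}\oplus\RR X$. Hence $D_{1/3}$ has Maslov index $2$. Its area is $\frac23$, so $\eta=0$.
\end{proof}

\subsection{Displaceable fibers}

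\begin{lemma}\label{lem:displace}
A fiber of $\Phi$ is displaceable if $\mu_3\neq0$ on it, or if it equals $L_a$ with $a>\frac13$.
\end{lemma}

\begin{proof}
Projective unitary maps are Hamiltonian. In the first case $\tau$ displaces the fiber.

For the second case, we first displace the set $A=\{\mu_3=0,\ |z_3|^2>\frac13\}$. In the unitary coordinates $w_\pm=(z_1\pm iz_2)/\sqrt2$ and $z_3$, we have $\mu_3=|w_-|^2-|w_+|^2$. So $|w_+|^2=|w_-|^2<\frac13$ on $A$, and exchanging $w_+$ with $z_3$ displaces $A$.

It remains to move $L_a$ into $A$. The set $A\cap D$ is half of a cap of area $\frac43$, so it is an open disk of area $\frac23$. Since $D_a$ has area $1-a<\frac23$, a compactly supported Hamiltonian isotopy of the open disk $D$ moves $D_a$ into $A\cap D$. Pull its time-dependent Hamiltonian back to $Z\cong S^1\times D$, extend it to $M$, and average over $S^1$. The resulting flow preserves $Z$ and covers the isotopy of $D$. It therefore moves $L_a\subset S^1\cdot D_a$ into $S^1\cdot(A\cap D)\subset A$.
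\end{proof}

\section{The mean value estimate}

\begin{prop}\label{prop:mean}
$\zeta(1-r)\leq\frac23$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$ and consider the smooth function
\[
H=\sqrt{1+\epsilon^2}-\sqrt{r^2+\epsilon^2}.
\]
It attains its minimum $0$ along $Q$, and its maximum $m=\sqrt{1+\epsilon^2}-\epsilon<1$ along $\RR P^2$. We claim that $c(h,H)=0$.

On $\{0<r<1\}$ we have $0<|dH/dr|<1$. By Lemma \ref{lem:period}, for $0<s\leq1$ the only $1$-periodic orbits of $sH$ are the constant ones in $Q\cup\RR P^2$. Their actions lie in $\{0,sm\}+2\ZZ$. On the other hand, $0\leq c(h,sH)\leq sm<1$ by (S1) and (S2). So (S3) gives
\[
s^{-1}c(h,sH)\in\{0,m\}\qquad(0<s\leq1).
\]
The left side is continuous in $s$, hence constant. Choose a Morse function $f\geq H$ with $\max_Qf<m$. For small $s$, (S1) and Lemma \ref{lem:morse} give $c(h,sH)\leq c(h,sf)<sm$. So the constant is $0$, which proves the claim.

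By \eqref{eq:quantum}, (S2) and (S4), for every integer $k\geq1$,
\[
c([M],3kH)-2k=c(h^{*3k},3kH)\leq3k\,c(h,H)=0.
\]
Dividing by $3k$ gives $\zeta(H)\leq\frac23$. Finally, $H\to1-r$ uniformly as $\epsilon\to0$.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The smooth map $\Psi=(\mu_3,r^2)$ has Poisson-commuting components and the same fibers as $\Phi$. Let $\sigma$ be its measure on the $(v_1,v_2)$-plane. By Lemmas \ref{lem:measure} and \ref{lem:displace}, $\sigma$ is supported in $\{0\}\times[0,\frac19]$, where $1-\sqrt{v_2}\geq\frac23$. By Proposition \ref{prop:mean},
\[
\int(1-\sqrt{v_2})\,d\sigma=\zeta(1-r)\leq\tfrac23 .
\]
So $\sigma$ is the point mass at $(0,\frac19)$. By Lemma \ref{lem:measure}, $L=\Psi^{-1}(0,\frac19)$ is superheavy, and hence stably non-displaceable. It is a monotone Lagrangian torus by Lemma \ref{lem:monotone}.
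\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stem}]
If $\RR P^2$ were a stem, it would be superheavy by Lemma \ref{lem:measure}, and we would have $\zeta(r^2)\leq0$. But $\zeta(r^2)=\int v_2\,d\sigma=\frac19$.
\end{proof}

\begin{remark}
The choice of the field $\CC$ matters only in Lemma \ref{lem:morse}, where we need $[Q]=2h\neq0$. This cannot be avoided: over $\ZZ_2$ it is $\RR P^2$ that is superheavy (see \cite[Proposition 3.1.1]{KS}), and Proposition \ref{prop:mean} fails.
\end{remark}

\begin{remark}
Wu works over the universal Novikov field. There the unit splits into three idempotents $e_i$, and he obtains superheaviness for at least one of their quasi-states $\zeta_{e_i}$. Theorem \ref{thm:main} covers all three, since they are known to coincide with $\zeta$ (compare \cite{Ka}). Indeed, enlarging $\Lambda$ cannot increase $c([M],H)$, and $c(e_i,H)\leq c([M],H)+c(e_i,0)$ by the triangle inequality. Thus $\zeta_{e_i}\leq\zeta$, and replacing $H$ by $-H$ gives equality.
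\end{remark}

\end{document}
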